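\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\bk}{\mathbf k}
\newcommand{\bW}{\mathbf W}

\title[Phase transition for Hecke walks]{The ballistic phase transition for random walks on Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

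\begin{document}

\begin{abstract}
Periodic ASEP is a random walk on the Hecke algebra of the affine symmetric group. We treat this walk for every infinite irreducible Coxeter group of finite rank and every asymmetry $q\ge0$. It has a deterministic speed, which is positive exactly when $q$ is less than the growth rate of the group. The speed is strictly decreasing and analytic in this range, and vanishes linearly at the threshold. In the whole ballistic phase we prove a renewal structure, a central limit theorem and exponential convergence to local equilibrium, and we identify the Poisson boundary. This answers a question of Lyons, Pemantle and Peres on biased random walks for all Coxeter groups.
\end{abstract}

\maketitle

\section{Introduction}

Many exclusion processes are projections of a single Markov chain, the random walk on a Hecke algebra \cite{ADHR,Buf}. The symmetric group gives the multispecies ASEP on a segment, and the affine symmetric group gives the periodic ASEP of Bufetov and Pahuja \cite{BP}. The chain makes sense for any Coxeter group and any asymmetry. This paper describes its long-time behavior in that generality.

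Let $(W,S)$ be an infinite irreducible Coxeter system with $S$ finite, length function $\ell$ and growth rate
\[
\omega=\lim_{n\to\infty}\#\{w\in W:\ell(w)=n\}^{1/n}.
\]
Fix $q\ge0$ and rates $a_s>0$, $s\in S$. The \emph{Hecke walk} $(w_t)_{t\ge0}$ starts at the identity $e$. It jumps from $w$ to $ws$ at rate $a_s$ if this increases the length, and at rate $qa_s$ otherwise.

For $q=0$ and affine $W$, Lam \cite{Lam} proved that the walk has finitely many asymptotic directions. They were computed for classical types in \cite{AL,AALP}. The paper \cite{BP} covers affine type $A$ with $0\le q<1$, using exact correlations of ASEP on a ring. Outside affine type, Defant and Lee \cite{DL} proved convergence to the boundary for hyperbolic triangle groups at $q=0$. For integer $1/q\ge2$ the walk is a projection of a random walk on a building. Gilch, M\"uller and Parkinson \cite{GMP} proved a law of large numbers and a central limit theorem for Fuchsian buildings; see also \cite{Par}. At $q=1$ it is a random walk on a group, to which the methods of \cite{MS} apply when $W$ is not affine.

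For $q>1$ there is neither a building nor translation invariance, and every step towards $e$ is favored. When all $a_s=1$, the jump chain is the $q$-biased, or homesick, random walk on the Cayley graph. Lyons \cite{Lyons} proved that on any Cayley graph this walk is transient below the growth rate and recurrent above it. Lyons, Pemantle and Peres \cite{LPP} raised the question of whether its speed is positive for $1<q<\omega$. They proved this for a lamplighter group, where the speed is not monotone in $q$. Free products of two complete graphs are treated in \cite{Shi}.

We now state our results. Theorem~\ref{thm:speed} says that for every $q\ge0$, almost surely,
\begin{equation}\label{eq:intro-speed}
\frac{\ell(w_t)}t\longrightarrow v(q)=\sum_{s\in S}a_s\,\Pp(\text{the walk never touches the wall of }s),
\end{equation}
where touching is defined in Section~\ref{subsec:walk}. Moreover,
\begin{equation}\label{eq:intro-bounds}
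c\,(\omega-q)_+\le v(q)\le C\,(\omega-q)_+
\end{equation}
for positive constants $c,C$, and $v$ is strictly decreasing and real analytic on $(0,\omega)$. Corollary~\ref{cor:homesick} deduces that on every infinite Coxeter group of finite rank the homesick walk has a speed, which is positive and strictly decreasing on $(0,\omega)$.

The other two theorems hold for all $q<\omega$. By Theorem~\ref{thm:clt}, the walk has regeneration times with exponential tails and stays within $O(\log t)$ of a random infinite reduced word $\xi$. Also,
\begin{equation}\label{eq:intro-clt}
\frac{\ell(w_t)-v(q)t}{\sqrt t}\Longrightarrow\mathcal N(0,\sigma^2),\qquad\sigma>0.
\end{equation}
Let $N(w)$ be the inversion set of $w$, and $N_\infty$ that of $\xi$. Theorem~\ref{thm:boundary} shows that
\begin{equation}\label{eq:intro-duality}
\bigl(N(w_t),N(w_t^{-1})\bigr)\Longrightarrow(N_\infty,N_\infty')
\end{equation}
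exponentially fast on finite sets of roots, where $N'_\infty$ is an independent copy of $N_\infty$. The second coordinate is the environment seen from the walker, which plays the role of ASEP on a ring. Thus \eqref{eq:intro-duality} extends the identity between the law of the limiting chamber and the stationary law on the ring, found in \cite[Theorem~2]{Lam} and \cite[Corollary~3.9]{BP}. The same theorem shows that $N_\infty$ realizes the Poisson boundary.

The proofs use no exact solvability, and they do not give $v(q)$ in closed form. We lift the walk to reduced words through the exchange condition, as is done for finite groups in the exchange walk of \cite{ASST}. Letters are then born and killed, and the fate of a letter depends only on later clocks. This gives \eqref{eq:intro-speed} directly. A Hardy inequality locates the threshold. The main difficulty is to show that the walk does not travel along a wall forever. This is done in Propositions~\ref{prop:survive} and~\ref{prop:separation}, the counterpart of the separation of leaders in \cite[Proposition~3.6]{BP}. They rely on the small roots of Brink and Howlett \cite{BH}. Regeneration times are then built as in \cite{SZ,GMP}.

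\section{Preliminaries}

Constants $c,C>0$ may change from line to line. They depend on $W$, the rates and, unless stated otherwise, on $q$.

\subsection{Roots and walls}

Let $V$ have basis $(\alpha_s)_{s\in S}$ and the form $B(\alpha_s,\alpha_{s'})=-\cos(\pi/m_{ss'})$, where $m_{ss'}$ is the order of $ss'$. The group $W$ acts faithfully on $V$, preserves $B$ and fixes $\ker B$ pointwise. Write $\Phi=\Phi^+\sqcup-\Phi^+$ for the roots and $r_\beta$ for the reflection in $\beta$. The \emph{height} of a vector is the sum of its coordinates.

The inversion set of $w$ is $N(w)=\{\beta\in\Phi^+:w^{-1}\beta\notin\Phi^+\}$. If $s_1\cdots s_n$ is a reduced word for $w$, then $N(w)$ consists of the $n$ roots
\begin{equation}\label{eq:roots}
\beta_i=s_1\cdots s_{i-1}\alpha_{s_i}.
\end{equation}
A product of elements is \emph{reduced} if their lengths add. If $w=xy$ is reduced, then $x$ is a \emph{prefix} and $y$ a \emph{suffix} of $w$. Recall that $x$ is a prefix of $w$ if and only if $N(x)\subset N(w)$, and that $xy$ is reduced if and only if $N(x^{-1})\cap N(y)=\emptyset$. Bold letters denote reduced words for the corresponding elements. A \emph{factor} of a word is a block of consecutive letters.

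A \emph{wall} is a pair $\pm\beta$, which we identify with its positive root. It \emph{separates} $x$ and $y$ if it lies in exactly one of $N(x),N(y)$. An element $w$ is \emph{adjacent} to $\beta$ if $w^{-1}\beta=\pm\alpha_s$ for some $s$. A positive root $\beta$ \emph{dominates} a positive root $\beta'\ne\beta$ if $\beta\in N(w)$ always implies $\beta'\in N(w)$. This is a strict partial order. Let $d(\beta)=d(-\beta)$ be the number of roots dominated by $\beta$, and put
\[
\Sigma_j=\{\beta\in\Phi:d(\beta)\le j\}.
\]
The simple roots lie in $\Sigma_0$. We use the following known facts.
\begin{enumerate}
\item[(F1)] One of two distinct positive roots $\alpha,\beta$ dominates the other if and only if $B(\alpha,\beta)\ge1$ \cite{BH,BB}.
\item[(F2)] On $\Phi\times\Phi$ the form takes finitely many values in $(-1,1)$ \cite{BH,BB}. Hence each nonsimple positive root can be lowered in height by at least a fixed amount, and only finitely many positive roots have height below a given bound.
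\item[(F3)] Each $\Sigma_j$ is finite \cite{BH,Fu}.
\item[(F4)] Every proper $W$-invariant subspace of $V$ lies in $\ker B$. If $W$ is not affine, then $\ker B$ contains no nonzero vector with nonnegative coordinates, and $W$ is not virtually solvable \cite{Hum,dlH}. If $W$ is affine, it has polynomial growth, so $\omega=1$.
\item[(F5)] The lexicographically first reduced words form a regular language \cite{BH}.
\end{enumerate}

\begin{lemma}\label{lem:convex}
If $x$ is a prefix of $w$, then $d(x^{-1}\beta)\le d(\beta)+d(w^{-1}\beta)$ for every root $\beta$.
\end{lemma}

\begin{proof}
Let $\beta\in\Phi^+$. If $y$ is adjacent to $\beta$, then so is $r_\beta y$, and only $\beta$ separates them. Also, every element whose inversion set contains $\beta$ has a prefix adjacent to $\beta$. Hence the roots dominated by $\beta$ are exactly the walls separating $e$ from all elements adjacent to $\beta$. By translation, $d(x^{-1}\beta)$ counts the walls separating $x$ from all these elements. No wall separates $x$ from both $e$ and $w$. So a wall counted for $x$ is counted for $e$ or for $w$.
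\end{proof}

\begin{lemma}\label{lem:imaginary}
Let $\alpha,\beta\in\Phi^+$ and $B(\alpha,\beta)\le-1$. For every $w$, the vector $w(\alpha+\beta)$ is nonzero and has nonnegative coordinates. In particular, no inversion set contains both $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Write $B(\alpha,\beta)=-\cosh\phi$ and $[n]=\sinh n\phi/\sinh\phi$, with $[n]=n$ if $\phi=0$. Applying $r_\alpha$ and $r_\beta$ alternately shows that $[n+1]\alpha+[n]\beta$ and $[n]\alpha+[n+1]\beta$ are positive roots. For large $n$ neither lies in the finite set $N(w^{-1})$. Their sum is a positive multiple of $\alpha+\beta$.
\end{proof}

For positions $i<j$ in a reduced word, write $i\prec j$ if $\beta_j$ dominates $\beta_i$. By (F1) and Lemma~\ref{lem:imaginary},
\begin{equation}\label{eq:prec}
i\prec j\quad\Longleftrightarrow\quad|B(\beta_i,\beta_j)|\ge1.
\end{equation}
So the transitive relation $\prec$ depends only on the factor $s_i\cdots s_j$, and it is reversed when the word is reversed.

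\subsection{Barriers}

\begin{definition}
An element $k\in W$ is a \emph{barrier} if there is no $\beta\in\Sigma_0$ with $k^{-1}\beta\in\Sigma_0$. A reduced word is a barrier if its product is one.
\end{definition}

Informally, no wall is close to both $e$ and $k$. The inverse of a barrier is a barrier.

\begin{lemma}\label{lem:barrier}
\begin{enumerate}
\item[(i)] If $xky$ is reduced and $k$ is a barrier, then $xky$ is a barrier.
\item[(ii)] For every finite $F\subset W$ there is $y$ such that $gy$ is a barrier for all $g\in F$.
\item[(iii)] Let a reduced word have a barrier factor. Every position $j$ to its right satisfies $i\prec j$ for some position $i$ in the factor. The symmetric statement holds on its left.
\item[(iv)] If $xy$ is reduced and a reduced word for $x$ has $j+1$ disjoint barrier factors, then $N(xy)\cap\Sigma_j=N(x)\cap\Sigma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
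(i) If $\beta$ and $(xky)^{-1}\beta$ lie in $\Sigma_0$, then by Lemma~\ref{lem:convex} so do $x^{-1}\beta$ and $k^{-1}x^{-1}\beta$. This is impossible.

(ii) By (F3), the elements $y$ that fail form a finite union of cosets of stabilizers of roots. By (F4), the orbit of a root spans $V$. The orbit is therefore infinite, since $W$ is infinite and acts faithfully. A group is never a finite union of cosets of subgroups of infinite index \cite{Neu}.

(iii) We may assume that the word begins with the barrier. Let $i$ be the least position with $i\prec j$ or $i=j$. Any root dominated by $\beta_i$ equals $\beta_{i'}$ for some $i'<i$, so $\beta_i\in\Sigma_0$ by minimality. Since $s_1\cdots s_{i-1}$ is adjacent to $\beta_i$, it is not a barrier. By (i), the position $i$ lies in the factor. Reversing the word gives the second claim.

(iv) By (iii), applied repeatedly, each root in $N(xy)\setminus N(x)$ dominates $j+1$ roots.
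\end{proof}

\subsection{The Hecke walk and its graphical construction}\label{subsec:walk}

The Hecke algebra has basis $(T_w)_{w\in W}$. The product $T_wT_s$ equals $T_{ws}$ if $\ell(ws)>\ell(w)$, and $(1-q)T_w+qT_{ws}$ otherwise. The generator $\cL$ of the walk corresponds to right multiplication by $\sum_sa_s(T_s-1)$. Hence, for every $q\ge0$,
\begin{equation}\label{eq:Ht}
H_t:=\exp\Bigl(t\sum_sa_s(T_s-1)\Bigr)=\sum_w\Pp(w_t=w)\,T_w.
\end{equation}
The anti-involution $T_w\mapsto T_{w^{-1}}$ fixes $H_t$. This gives the color-position symmetry \cite{Lam,Buf}
\begin{equation}\label{eq:symmetry}
w_t\stackrel d=w_t^{-1}.
\end{equation}

We drive the walk by independent Poisson processes of \emph{marks}. The mark $s^+$ has rate $a_s$ and replaces $w$ by the longer of $w,ws$. The mark $s^-$ has rate $qa_s$ and replaces $w$ by the shorter one. In either case we say that the mark, or the walk, \emph{touches} the wall $w\alpha_s$. The total rate is $\Lambda=(1+q)\sum_sa_s$, and successive marks are i.i.d. The marks $s_1^+,\dots,s_n^+$ are said to \emph{spell} the word $s_1\cdots s_n$.

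Let $x_n$ be the state after $n$ marks, with $x_0=e$. Let $\theta_s\le\infty$ be the number of the first mark that touches $\alpha_s$. We write $w_t^u$ for the walk started from $u$ and driven by the same marks.

\section{Surviving letters and the speed}

\subsection{The walk on reduced words}

Let $s_1\cdots s_n$ be a reduced word for $w$, and apply a mark $s^\pm$. If $\ell(ws)<\ell(w)$, exactly one position $i$ has $\beta_i=-w\alpha_s$, and deleting $s_i$ gives a reduced word for $ws$. We delete this letter and say that it is \emph{killed}. After that, if the mark is $s^+$, we append a new letter $s$. The result is a reduced word for the new state of the walk. By \eqref{eq:roots},
\begin{equation}\label{eq:kill}
s_i\text{ is killed}\quad\Longleftrightarrow\quad s_{i+1}\cdots s_n\,\alpha_s=\alpha_{s_i}.
\end{equation}
Let $\bW_n$ be the word for $x_n$ obtained in this way from the empty word.

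\begin{lemma}\label{lem:words}
Apply a sequence of marks to a reduced word $\bu\bx$.
\begin{enumerate}
\item[(i)] The result is $\tilde\bu\bx'$, where $\tilde\bu$ consists of the letters of $\bu$ not yet killed, and $\bx'$ is the result of applying the same marks to $\bx$.
\item[(ii)] The next mark kills a letter of $\tilde\bu$ if and only if the wall $\beta$ that it touches at $x'$ lies in $N(\tilde u^{-1})$. In that case $\tilde u$ becomes $\tilde ur_\beta$.
\item[(iii)] A mark never kills a letter to the left of a barrier factor of the current word.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition \eqref{eq:kill} involves only $s_i$ and the letters to its right, which gives (i). A mark $s^\pm$ kills a letter of $\tilde\bu$ exactly when $-\tilde ux'\alpha_s\in N(\tilde u)$, that is, when $x'\alpha_s\in N(\tilde u^{-1})$. The case $-x'\alpha_s\in N(\tilde u^{-1})$ cannot occur, because $\tilde ux'$ is reduced. Since $\tilde ux's=\tilde ur_\beta x'$, we get (ii). Finally, \eqref{eq:kill} implies that $s_{i+1}\cdots s_n$ is not a barrier, so (iii) follows from Lemma~\ref{lem:barrier}(i).
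\end{proof}

\begin{lemma}\label{lem:connect}
\begin{enumerate}
\item[(i)] For all $x$ and $R$ there are barriers $k_1,\dots,k_R$ with $xk_1\cdots k_R$ reduced.
\item[(ii)] There is $C_0=C_0(W)$ such that for all $x,y$ some $g$ with $\ell(g)\le C_0$ makes $xgy$ reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply to $\bx$ the marks spelling a reduced word for some $y$. The length never drops, so the result is a reduced product $xk$. By Lemma~\ref{lem:words}(i), it also equals $\tilde xy$. Thus $k=(x^{-1}\tilde x)y$, where $x^{-1}\tilde x$ lies in a finite set independent of $y$. By Lemma~\ref{lem:barrier}(ii), we can choose $y$ so that $k$ is a barrier. Now iterate.

(ii) Take $R=\ell(y)+1$ in (i) and apply the marks spelling $y$ to $\bx\bk_1\cdots\bk_R$. At most $\ell(y)$ letters are killed, so some $\bk_i$ stays intact. Hence no letter of $\bx$ is killed, and the result is a reduced product $xgy$.

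It remains to bound $\ell(g)$. If $N(x^{-1})\cap N(z)$ is nonempty, an element of it that is minimal for dominance lies in $\Sigma_0$. So whether $xgy$ is reduced depends on $x$ only through $N(x^{-1})\cap\Sigma_0$. Likewise it depends on $y$ only through $N(y)\cap\Sigma_0$. By (F3) there are finitely many cases.
\end{proof}

\begin{proposition}\label{prop:lln}
For every $q\ge0$, almost surely $\ell(w_t)/t\to v(q):=\sum_sa_s\Pp(\theta_s=\infty)$. The function $v$ is nonincreasing.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:words}, a letter $s$ is killed when the walk started from $e$ just after its birth first touches $\alpha_s$. For $M\le\infty$, let $I_i^M$ be the indicator that the $i$th mark creates a letter which survives the next $M$ marks. For each $M$ this sequence is stationary and ergodic, with mean $\Lambda^{-1}\sum_sa_s\Pp(\theta_s>M)$, where $\theta_s>\infty$ means $\theta_s=\infty$. For finite $M$,
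\[
\sum_{i\le n}I_i^\infty\le\ell(x_n)\le M+\sum_{i\le n}I_i^M.
\]
The ergodic theorem, followed by $M\to\infty$, gives $\ell(x_n)/n\to v/\Lambda$. This proves the first claim.

By the lifting property \cite[Proposition~2.2.7]{BB}, every mark preserves the Bruhat order. Raising $q$ only adds marks $s^-$, and these never move a state up. So it lowers $w_t$ in Bruhat order, and hence in length.
\end{proof}

Suppose that $v>0$. The letters that are never killed form an infinite word $\xi$, and we write $\xi_n$ for the product of its first $n$ letters. These letters eventually form the beginning of $\bW_j$. Thus $\xi$ is reduced, and $\xi_n$ is a prefix of $x_j$ for all large $j$. Almost surely, the letters of $\xi$ are exactly those of
\begin{equation}\label{eq:J}
J=\{s\in S:\Pp(\theta_s=\infty)>0\},
\end{equation}
and each occurs infinitely often.

\subsection{The threshold}

The element $K$ below plays the role of a rank-one isometry; cf.\ \cite{CF}.

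\begin{lemma}\label{lem:K}
If $W$ is not affine, there is a barrier $K$ with the following property. Every $z\in W$ has at most $|S|^{\ell(K)}$ prefixes of a given length which have $K$ as a suffix.
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that for each finite $\mathcal R\subset\Phi$ some $M_0\in W$ satisfies $|B(\alpha,M_0\beta)|\ge1$ for all $\alpha,\beta\in\mathcal R$.

Suppose not. By (F2), $W$ is covered by finitely many algebraic sets of the form $\{M:B(\alpha,M\beta)=\text{const}\}$. One of them contains the identity component of the Zariski closure of $W$. So there are roots $\alpha,\beta$ and a normal subgroup $W^0$ of finite index with $B(\alpha,g\beta-\beta)=0$ for all $g\in W^0$.

In $\bar V=V/\ker B$, the vectors $g\beta-\beta$ span a proper $W^0$-invariant subspace. If it is zero, let $U$ be the line through $\beta$. Otherwise let $U$ be a minimal nonzero $W^0$-invariant subspace of it. In the second case $sU\ne U$ for some $s\in S$, by (F4), and so $sU\cap U=0$. As $s$ fixes a hyperplane, $U$ is again a line. Therefore $\bar V$ is spanned by the $W^0$-invariant lines $wU$. Then $W^0$ acts by commuting maps on $\bar V$ and trivially on $\ker B$, so it is solvable. This contradicts (F4).

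\emph{Step 2.} Fix a barrier $k$. Apply Step 1 to the roots $g\beta$ with $\ell(g)\le C_0$ and $\beta\in N(k)\cup N(k^{-1})$. By Lemma~\ref{lem:connect}, we can choose $g,g'$ of length at most $C_0$ so that $K=k\,gM_0g'\,k$ is reduced. Then $|B(\alpha,gM_0g'\beta)|\ge1$ for all $\alpha\in N(k^{-1})$ and $\beta\in N(k)$. By \eqref{eq:prec}, $i\prec j$ for every position $i$ in the first copy of $k$ and $j$ in the second.

Let $z=uKy$ be reduced. By Lemma~\ref{lem:barrier}(iii) and transitivity, every root of $N(z)\setminus N(uK)$ dominates all of $N(u)$. Such a root cannot be an inversion of an element of length $\ell(u)$. Hence every prefix of $z$ of length $\ell(u)$ is a prefix of $uK$. There are at most $|S|^{\ell(K)}$ of these.
\end{proof}

For $q>0$ the walk is reversible with respect to $\pi(w)=q^{-\ell(w)}$. Let $\|\cdot\|$ be the norm of $\ell^2(\pi)$. The Dirichlet form is
\[
\cE(f)=\sum_w\ \sum_{s:\,\ell(ws)>\ell(w)}a_s\,\pi(w)\bigl(f(ws)-f(w)\bigr)^2.
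\]

\begin{proposition}\label{prop:hardy}
There is $c>0$, independent of $q$, such that for $0<q<\omega$ and finitely supported $f$,
\[
\cE(f)\ge\delta_q\|f\|^2,\qquad\delta_q=c\bigl(1-\sqrt{q/\omega}\bigr)^2.
\]
\end{proposition}

\begin{proof}
No constant in this proof depends on $q$. We first construct a random infinite reduced word $\eta$ whose prefixes satisfy
\begin{equation}\label{eq:eta}
\Pp(\eta_j=y)\le C\omega^{-j},\qquad y\in W,\quad j\ge0.
\end{equation}
If $W$ is affine, take any fixed infinite reduced word and set $K=e$. Otherwise take $K$ from Lemma~\ref{lem:K}, and take a deterministic automaton for the prefix-closed language in (F5), with all states accessible and accepting. Its adjacency matrix has spectral radius $\omega$ and a corresponding nonnegative eigenvector $\psi$. Start from a state where $\psi>0$, and follow an edge $p\to p'$ with probability $\psi(p')/(\omega\psi(p))$. The words that can be read are reduced and represent distinct elements. This gives \eqref{eq:eta}.

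Let $x\in W$. By Lemma~\ref{lem:connect} and the pigeonhole principle, there are $g,g'$ of length at most $C_0$, depending on $x$ and $\eta$, such that $xgK^{-1}g'\eta_j$ is reduced for all $j$. Reading this word from $x$ onwards gives a random path $x=z_0^x,z_1^x,\dots$ with $\ell(z_i^x)=\ell(x)+i$. We claim that
\begin{equation}\label{eq:load}
\sum_x\Pp(z_i^x=z)\le C\omega^{-i},\qquad z\in W,\quad i\ge0.
\end{equation}
For $i\le2C_0+\ell(K)$ the sum has boundedly many nonzero terms. For larger $i$, fix $g$ and $g'$. This fixes $j=i-\ell(g)-\ell(K)-\ell(g')$. The number of pairs $(x,y)$ with $\ell(y)=j$ and $z=xgK^{-1}g'y$ reduced is bounded, by Lemma~\ref{lem:K} applied to $z^{-1}$. In the affine case only one $y$ can occur. Now \eqref{eq:eta} gives \eqref{eq:load}.

Put $\varphi(z)=\sum_{s:\,\ell(zs)>\ell(z)}|f(zs)-f(z)|$, so that $\|\varphi\|^2\le C\cE(f)$. Telescoping along the path gives $|f(x)|\le\sum_{i\ge0}\Ee\varphi(z_i^x)$. By Jensen's inequality and \eqref{eq:load},
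\[
\sum_x\pi(x)\bigl(\Ee\varphi(z_i^x)\bigr)^2\le\sum_zq^i\pi(z)\varphi(z)^2\sum_x\Pp(z_i^x=z)\le C(q/\omega)^i\|\varphi\|^2.
\]
The triangle inequality in $\ell^2(\pi)$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:bounds}
The bounds \eqref{eq:intro-bounds} hold for all $q\ge0$, with constants independent of $q$.
\end{proposition}

\begin{proof}
Since $v$ is nonincreasing and at most $\sum_sa_s$, we may assume that $q\ge\omega/2$.

Let $q<\omega$ and $F=\{w:\ell(w)\le(v+\varepsilon)t\}$. By Proposition~\ref{prop:hardy},
\[
\Pp(w_t\in F)=\langle\one_e,e^{t\cL}\one_F\rangle_\pi\le e^{-\delta_qt}\pi(F)^{1/2}=e^{-\delta_qt}(\omega/q)^{(v+\varepsilon)t/2+o(t)}.
\]
The left side tends to $1$. Hence $v\ge2\delta_q/\log(\omega/q)\ge c(\omega-q)$.

For the upper bound, the transition operator of $(x_n)$ is a self-adjoint contraction of $\ell^2(\pi)$. Carne's expansion of its powers in Chebyshev polynomials \cite{Carne} gives
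\[
\Pp(x_n\in F)\le2\pi(F)^{1/2}e^{-r^2/2n}\qquad\text{if }\ell\ge r\ge0\text{ on }F.
\]
Suppose that $\bar v=v/\Lambda>0$, and take $F=\{w:|\ell(w)-\bar vn|\le\varepsilon n\}$. Letting $n\to\infty$ and then $\varepsilon\to0$, we get $\bar v\le(\log(\omega/q))_+$. This gives the upper bound.
\end{proof}

\section{Separation from walls and the limit theorems}

Positive speed alone does not prevent the walk from traveling along a wall. In this section we rule that out and derive the main results.

\subsection{Survival of a barrier}

For an infinite reduced word $\xi$, let $\Pi(\xi)$ be the set of roots $\beta$ for which $\xi_n^{-1}\beta$ takes finitely many values.

\begin{lemma}\label{lem:parallel}
Let $J$ be the set of letters of $\xi$, and assume that each occurs infinitely often.
\begin{enumerate}
\item[(i)] If $s\notin J$ and $\alpha_s\in\Pi(\xi)$, then $s$ commutes with all elements of $J$.
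\item[(ii)] If $J=S$ and $W$ is not affine, then the reflections $r_\beta$, $\beta\in\Pi(\xi)$, generate a finite group.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\xi=s_1s_2\cdots$ and define $\beta_n$ by \eqref{eq:roots}. For $\gamma\in V$, the vectors $\gamma_n=\xi_n^{-1}\gamma$ satisfy
\[
\gamma_n=\gamma_{n-1}-2B(\gamma,\beta_n)\alpha_{s_n},\qquad B(\gamma,\beta_n)=B(\gamma_{n-1},\alpha_{s_n}).
\]
Suppose that $\gamma_n$ takes finitely many values and that $B(\gamma,\beta_n)\le0$ for large $n$. From some point on, every change of $\gamma_n$ increases its height. So $\gamma_n$ is eventually equal to a vector $\gamma_\infty$, and this vector is fixed by all of $J$.

(i) Take $\gamma=\alpha_s$. Each $\beta_n$ is a nonnegative combination of the simple roots indexed by $J$, so $B(\gamma,\beta_n)\le0$. The vector $\gamma_\infty$ lies in the orbit of $\alpha_s$ under $\langle J\rangle$ and is fixed by that group. Hence $\alpha_s$ is fixed by $J$.

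(ii) The set $\Pi=\Pi(\xi)$ is stable under its own reflections. A finite conjugation-invariant set of involutions generates a finite group (Dietzmann's lemma). So it is enough to show that $\Pi$ is finite.

Suppose that it is infinite. We claim that it contains distinct positive roots $\alpha,\beta$ with $|B(\alpha,\beta)|\ge1$. Otherwise, by (F2), two distinct roots $\beta,\beta'\in\Pi$ would have the same pairings with a finite spanning subset of $\Pi$. This would give $B(\beta,\beta')=1$, a contradiction.

If $B(\alpha,\beta)\le-1$, put $\gamma=\alpha+\beta$. Otherwise we may assume that $\beta$ dominates $\alpha$. Then put $\gamma=\beta-\alpha$, and choose $x$ with $\alpha\in N(x)$ and $\beta\notin N(x)$. Apply Lemma~\ref{lem:imaginary} to $\alpha,\beta$ in the first case, and to $-x^{-1}\alpha,x^{-1}\beta$ in the second. In both cases, all vectors of $W\gamma$ are nonzero and have nonnegative coordinates.

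The sequence $\gamma_n$ takes finitely many values, and therefore so does $B(\gamma,\beta_n)$. The vector $r_{\beta_n}\gamma=\gamma-2B(\gamma,\beta_n)\beta_n$ has positive height. So the roots $\beta_n$ with $B(\gamma,\beta_n)>0$ have bounded height, and by (F2) there are finitely many of them. Thus $\gamma_\infty$ exists and is fixed by $S$, which means that it lies in $\ker B$. This contradicts (F4).
\end{proof}

Let $A(u)$ be the event that the marks, applied to a reduced word $\bu$, never kill one of its letters. By Lemma~\ref{lem:words}(ii), it says that the walk from $e$ never touches a wall of $N(u^{-1})$. In particular it depends only on $u$.

\begin{proposition}\label{prop:survive}
If $q<\omega$, then $\Pp(A(u))>0$ for every $u\in W$.
\end{proposition}

\begin{proof}
The marks begin by spelling any given word with positive probability. This gives the following principle.
\begin{itemize}
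\item[$(*)$] Let $\bu\bx$ be reduced. If, with positive probability, marks applied to $\bu\bx$ never kill a letter of $\bu$, then $\Pp(A(u))>0$.
\end{itemize}
It suffices to find one barrier $k$ with $\Pp(A(k))>0$. Indeed, for any $u$ we can then make $ugk$ reduced and apply Lemma~\ref{lem:words}(iii) and $(*)$.

By $(*)$ and Lemma~\ref{lem:words}(i), it suffices in turn to find a reduced word with $R$ disjoint barrier factors such that, with positive probability, fewer than $R$ letters of these factors are ever killed.

\smallskip
\noindent\emph{Step 1: affine groups.} Here $q<1$. The product $T_uT_y$ is the law of the result of multiplying $u$ by the letters of a reduced word for $y$, as follows. At an ascent we move up. At a descent we stay with probability $1-q$ and move down with probability $q$.

Lusztig \cite[Theorem~7.2]{Lus} proved that, in the normalization $\tilde T_s^2=1+z\tilde T_s$, all structure constants of the Hecke algebra are polynomials in $z$ of degree at most $n_0$, the number of positive roots of the finite Weyl group. The coefficient of $z^f$ counts the outcomes with $f$ stays. So there are never more than $n_0$ stays. The mean number of down moves is $q/(1-q)$ times the mean number of stays. Hence the mean length of the result is at least
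\[
\ell(u)+\ell(y)-D_0,\qquad D_0=n_0\,\frac{1+q}{1-q}.
\]
By \eqref{eq:Ht}, the law of $w_t^u$ is $\sum_y\Pp(w_t=y)T_uT_y$. The number of letters of $\bu$ killed by time $t$ is $\ell(u)+\ell(w_t)-\ell(w_t^u)$, so its mean is at most $D_0$ for all $t$. Take $u$ to be a reduced product of $R>D_0$ barriers.

\smallskip
\noindent\emph{Step 2: every letter occurs in $\xi$.} From now on $W$ is not affine. By Proposition~\ref{prop:bounds}, $v>0$, so $\xi$ is defined.

Every wall $\beta$ that is touched infinitely often lies in $\Pi(\xi)$. Indeed, each $\xi_n$ is then a prefix of some $x_j$ adjacent to $\beta$. Lemma~\ref{lem:convex} puts $\xi_n^{-1}\beta$ in the finite set $\Sigma_{d(\beta)}$.

Suppose that the set $J$ in \eqref{eq:J} is not $S$. By irreducibility, some $s\notin J$ fails to commute with an element of $J$. By Lemma~\ref{lem:parallel}(i), almost surely $\alpha_s$ is touched only finitely often. So from some state $x$ the walk avoids touching $\alpha_s$ with positive probability. By Lemma~\ref{lem:words}, the walks from $x$ and from $sx$ first touch $\alpha_s$ at the same time. We may therefore assume that $sx$ is reduced. Then $(*)$ gives $\Pp(\theta_s=\infty)=\Pp(A(s))>0$, a contradiction. Thus $J=S$.

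\smallskip
\noindent\emph{Step 3: few letters are killed.} By Lemma~\ref{lem:parallel}(ii), the reflections in $\Pi(\xi)$ almost surely generate a finite group. Fix a finite subgroup $G$ that occurs with positive probability, and put $R=|G|$. Take a reduced product $k_1\cdots k_R$ of barriers. Let $\mathcal W$ be the finite set of inversions of all elements of length at most $\ell(k_1\cdots k_R)+C_0$.

With positive probability, each $\beta\in\mathcal W$ with $r_\beta\notin G$ is touched only finitely often. By the Markov property, there is a state $x$ from which, with positive probability, none of these walls is ever touched. Choose $g$ with $\ell(g)\le C_0$ such that $k_1\cdots k_Rgx$ is reduced, and put $\bu=\bk_1\cdots\bk_R\mathbf g$.

Apply the marks to $\bu\bx$ on the event just described. By Lemma~\ref{lem:words}(ii), each killing of a letter of $\bu$ replaces $\tilde u$ by $\tilde ur_\beta$, where $\beta\in N(\tilde u^{-1})\subset\mathcal W$ is touched by the walk from $x$. So $r_\beta\in G$. The successive values of $\tilde u$ have distinct lengths and lie in the coset $uG$. Hence at most $R-1$ letters of $\bu$ are killed.
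\end{proof}

\subsection{Eventual separation}

Let $b(\bu)$ be the largest number of disjoint barrier factors of $\bu$.

\begin{proposition}\label{prop:separation}
If $q<\omega$, then $\Pp(b(\bW_n)\le cn)\le Ce^{-cn}$ for all $n$. In particular, almost surely $w_t$ is a barrier for all large $t$.
\end{proposition}

\begin{proof}
Fix a barrier word $\bk$ of length $\kappa$. Let $p$ be the probability that the first $\kappa$ marks spell $\bk$ and that these letters are never killed. By Proposition~\ref{prop:survive}, $p>0$.

Start from any reduced word, and let $D$ be the number of its letters that are ever killed. After the $j$th killing, with probability $p$ the next marks spell a copy of $\bk$ that stays intact forever. In that case $D\le j+\kappa$, by Lemma~\ref{lem:words}(iii). So $\Pp(D\ge j+\kappa+1)\le(1-p)\Pp(D\ge j)$. Hence $\Ee D\le(\kappa+1)/p$, whatever the initial word.

Split the marks into blocks of length $L$. Let $b_i$ be the value of $b$ on the word built from the $i$th block alone. Let $D_i$ be the number of older letters killed during that block. Deleting a letter lowers $b$ by at most one. So Lemma~\ref{lem:words}(i) gives
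\[
b(\bW_{iL})\ge b(\bW_{(i-1)L})+b_i-D_i.
\]
We have $|b_i-D_i|\le L$. Given the earlier blocks, the mean of $b_i-D_i$ is at least $p\lfloor L/\kappa\rfloor-(\kappa+1)/p$, which exceeds $1$ for large $L$. Azuma's inequality proves the bound for multiples of $L$. Between two multiples, $b$ drops by at most $L$. The last claim follows from the Borel--Cantelli lemma and Lemma~\ref{lem:barrier}(i).
\end{proof}

\subsection{The phase transition}

\begin{theorem}[The speed]\label{thm:speed}
Let $(W,S)$ be infinite and irreducible with $S$ finite, and let $a_s>0$.
\begin{enumerate}
\item[(i)] For every $q\ge0$, almost surely $\ell(w_t)/t\to v(q)=\sum_sa_s\Pp(\theta_s=\infty)$.
\item[(ii)] There are $c,C>0$ such that $c(\omega-q)_+\le v(q)\le C(\omega-q)_+$ for all $q\ge0$.
\item[(iii)] The function $v$ is real analytic on $(0,\omega)$ and strictly decreasing on $[0,\omega]$.
\end{enumerate}
\end{theorem}

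\begin{proof}
Parts (i) and (ii) are Propositions~\ref{prop:lln} and~\ref{prop:bounds}. For (iii), write
\[
\Pp(\theta_s=\infty)=1-\sum_{n\ge1}\Pp(\theta_s=n).
\]
The $n$th term is a homogeneous polynomial of degree $n$, with nonnegative coefficients, in the mark probabilities $a_{s'}/\Lambda$ and $qa_{s'}/\Lambda$. If $\theta_s=n$, then $x_{n-1}$ is not a barrier. So at a fixed $q_0\in(0,\omega)$ this term is at most $Ce^{-cn}$, by Proposition~\ref{prop:separation}.

In a small complex neighborhood of $q_0$, each mark probability has modulus at most $e^{c/2}$ times its value at $q_0$. The series converges uniformly there, and so $v$ is analytic. It is nonincreasing, and by (ii) it is not constant on $(0,\omega)$. Hence it is not constant on any subinterval.
\end{proof}

The \emph{homesick walk} with bias $q>0$ is the discrete-time walk on the Cayley graph of $(W,S)$ that chooses a shorter neighbor with weight $q$ and a longer one with weight $1$.

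\begin{corollary}\label{cor:homesick}
On every infinite Coxeter group with $S$ finite, irreducible or not, the homesick walk has an almost sure constant speed. The speed is positive if and only if $q<\omega$, and it is strictly decreasing on $(0,\omega]$.
\end{corollary}

\begin{proof}
The homesick walk is the jump chain of the Hecke walk with all $a_s=1$. The Hecke walk moves independently in the irreducible components. So its speed $v$ is the sum of the speeds of the infinite components, while $\omega$ is the largest of their growth rates. Thus $v$ is positive exactly for $q<\omega$, and it is strictly decreasing there.

Let $U_t$ and $U'_t$ count the upward and downward jumps up to time $t$. Then $U_t-U'_t=\ell(w_t)$, and $qU_t+U'_t-q|S|t$ is a martingale with bounded jumps and jump rates. It follows that $(U_t+U_t')/t\to(2q|S|+(1-q)v)/(1+q)$. So the speed of the jump chain is zero if $v=0$, and otherwise it equals
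\[
\Bigl(1+\frac{2q}{1+q}\Bigl(\frac{|S|}v-1\Bigr)\Bigr)^{-1}.
\]
Since $v\le|S|$, this is strictly decreasing in $q$.
\end{proof}

\begin{remark}
For periodic ASEP with period $n$ and $q<1$, the leader velocities of \cite[Theorem~3.7]{BP} give $v=(1-q)(n+1)/3$. By rotation invariance and Theorem~\ref{thm:speed}(i), two particles with consecutive labels never attempt to swap with probability $(1-q)(n+1)/(3n)$. As $n\to\infty$, this tends to the value $(1-q)/3$ found for ASEP on $\mathbb Z$ in \cite{FGM}.
\end{remark}

\subsection{Regeneration and fluctuations}

\begin{theorem}[Regeneration and central limit theorem]\label{thm:clt}
Let $q<\omega$. There are random times $\tau_1<\tau_2<\cdots$ with the following properties.
\begin{enumerate}
\item[(i)] The element $w_{\tau_j}$ is a prefix of $w_t$ for all $t\ge\tau_j$.
\item[(ii)] With $Z_j=w_{\tau_j}^{-1}w_{\tau_{j+1}}$, the pairs $(Z_j,\tau_{j+1}-\tau_j)$, $j\ge1$, are i.i.d. The variables $\tau_1$, $\tau_2-\tau_1$ and $\ell(Z_1)$ have exponential tails.
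\item[(iii)] Almost surely, the distance from $w_t$ to $\{\xi_n:n\ge0\}$ is $O(\log t)$.
\item[(iv)] The convergence \eqref{eq:intro-clt} holds with $\sigma>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a barrier $k$, with $k=K$ if $W$ is not affine, and put $A=A(k)$. In an \emph{attempt}, we wait until $\ell(k)$ consecutive marks spell $\bk$, and then watch the letters they create. The attempt fails when one of these is killed, and the next attempt starts with the following mark.

Each attempt uses fresh marks and succeeds with probability $\Pp(A)>0$. The waiting time has an exponential tail. So does the watching time of a failed attempt, by Lemma~\ref{lem:words}(iii) and Proposition~\ref{prop:separation}. Hence the step $n_1$ at which the successful copy of $\bk$ is completed has an exponential tail. No letter present at step $n_1$ is ever killed.

The event $\{n_1=n\}$ is the intersection of an event determined by the first $n$ marks with the shift of $A$ by $n$. So, given $n_1$ and the marks up to $n_1$, the later marks have law $\Pp(\cdot\mid A)$. The same is true if we start from $\Pp(\cdot\mid A)$, because on $\{n_1=n\}$ the event $A$ is decided by the first $n$ marks.

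Repeating the construction on the later marks gives $n_1<n_2<\cdots$. The blocks of marks between these steps are i.i.d., with the law of the first block under $\Pp(\cdot\mid A)$. Let $\tau_j$ be the time of mark number $n_j$. By Lemma~\ref{lem:words}(i), $Z_j$ is the element built from the corresponding block alone. This proves (i) and (ii).

For $\tau_j\le t<\tau_{j+1}$, the element $w_{\tau_j}$ is one of the $\xi_n$, and its distance from $w_t$ is at most $n_{j+1}-n_j$. The Borel--Cantelli lemma gives (iii). Part (iv) is the central limit theorem for renewal-reward processes, with
\[
\sigma^2=\frac{\operatorname{Var}\bigl(\ell(Z_1)-v(\tau_2-\tau_1)\bigr)}{\Ee(\tau_2-\tau_1)}.
\]
This is positive because $v>0$ and, given the sequence of marks, $\tau_2-\tau_1$ has a density.
\end{proof}

\subsection{Local equilibrium and the Poisson boundary}

Put $N_\infty=\bigcup_nN(\xi_n)$.

\begin{theorem}[Limit and local equilibrium]\label{thm:boundary}
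Let $q<\omega$ and let $F\subset\Phi^+$ be finite.
\begin{enumerate}
\item[(i)] The last time at which $N(w_t)\cap F\ne N_\infty\cap F$ has an exponential tail. In particular, every wall is crossed finitely many times.
\item[(ii)] Uniformly in $u\in W$, the law of $N((w_t^u)^{-1})\cap F$ is within $Ce^{-ct}$ of that of $N_\infty\cap F$ in total variation. The law of $(N(w_t)\cap F,N(w_t^{-1})\cap F)$ is within $Ce^{-ct}$ of that of two independent copies of $N_\infty\cap F$. Here $c,C$ may depend on $F$.
\item[(iii)] For every bounded $h$ with $\cL h=0$, the limit $h_\infty=\lim_th(w_t)$ is almost surely a function of $N_\infty$. That is, $N_\infty$ realizes the Poisson boundary of the walk.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $j$ with $F\subset\Sigma_j$.

\smallskip
\noindent\emph{Step 1: convergence.} The word for $w_{\tau_{j+1}}$ has $j+1$ disjoint barrier factors. By Lemma~\ref{lem:barrier}(iv), $N(w_t)\cap F=N_\infty\cap F$ for all $t\ge\tau_{j+1}$. This proves (i).

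\smallskip
\noindent\emph{Step 2: local equilibrium.} Let $w'$ be the element built from the marks in $(t/2,t]$ alone. It is a suffix of $w_t^u$ for every $u$. By Proposition~\ref{prop:separation}, its word has $j+1$ disjoint barrier factors, except with probability $Ce^{-ct}$. In that case Lemma~\ref{lem:barrier}(iv), applied to inverses, gives
\[
N((w_t^u)^{-1})\cap F=N(w'^{-1})\cap F\qquad\text{for all }u.
\]
By (i), $N(w_t)\cap F=N(w_{t/2})\cap F=N_\infty\cap F$, except with probability $Ce^{-ct}$. By \eqref{eq:symmetry}, $w'^{-1}$ is an independent copy of $w_{t/2}$. This proves (ii).

\smallskip
\noindent\emph{Step 3: the regenerated walk.} The products $X_j=Z_1\cdots Z_j$ form a random walk on the group $W$, whose step law $\mu$ has finite entropy. The maps $N(y)\mapsto N(gy)$ extend to a continuous action of $W$ on $\{0,1\}^{\Phi^+}$. Hence $\partial=\bigcup_jN(X_j)$ is a $\mu$-boundary.

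We use Kaimanovich's entropy criterion \cite[Section~4]{Kai}. It says that every shift-invariant function of $(X_j)$ is almost surely a function of $\partial$, provided there are sets $F_j(\partial)\subset W$ with $\log|F_j(\partial)|=o(j)$ and $\Pp(X_j\in F_j(\partial))\to1$. If $W$ is affine, take the ball of radius $Cj$, with $C>\Ee\ell(Z_1)$. Otherwise, take the elements $z$ of this ball that have suffix $K$ and satisfy $N(z)\subset\partial$. They are all prefixes of a single $X_n$, so by Lemma~\ref{lem:K} there are $O(j)$ of them. The criterion applies in both cases.

\smallskip
\noindent\emph{Step 4: the Poisson boundary.} Let $\mathcal Z$ be the set of elements with suffix $k$, the barrier used in Theorem~\ref{thm:clt}. For $z\in\mathcal Z$, let $Q_z$ be the law of $(\lim_tN(w_t^z),\lim_th(w_t^z))$ under $\Pp(\cdot\mid A)$. On $A$ we have $w_t^z=zw_t$, and at the regeneration times this process is distributed as $(zX_j)$. By Step 3, $Q_z$ is carried by the graph of a measurable function $\Psi_z$.

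Let $z'\in\mathcal Z$ be a prefix of $z$. Starting from $z'$, the marks may spell $z'^{-1}z$ and then continue with a sequence in $A$. No letter of $z'$ is then killed, so the whole sequence lies in $A$. Hence $Q_z$ is absolutely continuous with respect to $Q_{z'}$.

Given $w_{\tau_j}=z$, the pair $(N_\infty,h_\infty)$ has law $Q_z$. It follows that, almost surely, $h_\infty=\Psi_{z'}(N_\infty)$ for every $z'\in\mathcal Z$ that is a prefix of some $w_{\tau_j}$. These are exactly the $z'\in\mathcal Z$ with $N(z')\subset N_\infty$. Taking the first such $z'$ in a fixed enumeration of $W$ expresses $h_\infty$ as a function of $N_\infty$.
\end{proof}

\end{document}
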